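\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dm}{\,\mathrm{d}\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\DD}{\mathbf{\Delta}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Sharp strong locality of the Laplacian on RCD spaces\\ and the integral type Gauss--Green formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be a function on an $\RCD(K,\infty)$ space whose Laplacian is a measure. We prove that the whole measure, including its singular part, is carried by the points where $\{|\nabla u|>0\}$ has upper heat density at least $1/2$. The constant $1/2$ is optimal. On non-collapsed spaces the same holds for the usual density in balls. As applications, we remove the non-collapsing assumption from Huang's non-degeneration result for the heat kernel and strengthen his integral type Gauss--Green formula.
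\end{abstract}
\tableofcontents

\section{Introduction}

The curvature-dimension condition of Sturm \cite{St06} and Lott--Villani \cite{LV09} gives a meaning to ``Ricci curvature at least $K$ and dimension at most $N$'' on a metric measure space $(X,\dist,\m)$. If in addition the Sobolev space is a Hilbert space, one obtains the $\RCD(K,N)$ spaces \cite{AGS14,G15}. The class $\RCD(K,\infty)$ contains all of them. Its members need not be doubling or locally compact. The most regular members are the non-collapsed spaces of De Philippis--Gigli \cite{DG18}, for which $N=n$ is an integer and $\m=\mathscr{H}^n$.

This paper concerns the behavior of $\Delta u$ on the critical set of $u$. Huang \cite[Theorem 1.2]{Hu26} proved that on a non-collapsed space, every locally Lipschitz $u\in D(\Delta)$ satisfies
\begin{equation}\label{eq:SL}
\Delta u=0\quad \m\text{-a.e. on }\{|\nabla u|=0\},
\end{equation}
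and that the Hessian of $u$ vanishes there as well. He called this the strong locality of the Laplacian, and used it to prove an integral type Gauss--Green formula.

Two stronger forms of \eqref{eq:SL} are available in the literature.
\begin{itemize}
\item On $\RCD(K,\infty)$ spaces, the divergence and the covariant derivative of a vector field of class $H^{1,2}_H$ vanish a.e.\ on its zero set. See Brena--Gigli \cite[Remark 2.3]{BGi23} and Gigli \cite[Proposition 3.4.9]{G18}, both restated in \cite[Section 2.2]{BGe26}. This gives \eqref{eq:SL} and its Hessian counterpart whenever $u\in H^{1,2}$ and $\Delta u\in L^2$.
\item In $\R^n$, if $\Delta u$ is a measure, then its absolutely continuous part satisfies \eqref{eq:SL}. This answers a question of Brezis. See Ambrosio--Ponce--Rodiac \cite[Theorem 1.1]{APR20}, who also describe the related work of Marano--Mosconi and Raita. Their proof uses Calder\'on--Zygmund theory.
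\end{itemize}
Neither result says anything about the singular part of $\Delta u$. That part lives on an $\m$-null set, while the critical set is defined only up to $\m$-null sets. A statement about it should therefore be phrased through densities. For a Borel set $E\subset X$ and a point $x\in X$, put
\[
\overline{D}(E,x):=\limsup_{t\downarrow0}\h_t\chi_E(x),\qquad
\overline{\Theta}(E,x):=\limsup_{r\downarrow0}\frac{\m(E\cap B_r(x))}{\m(B_r(x))},
\]
where $\h_t\chi_E$ is the continuous representative of the heat flow of $\chi_E$.

For an open set $U$, let $D(\DD,U)$ be the class of functions whose Laplacian $\DD u$ is a locally finite signed measure on $U$. They are assumed to be locally in $H^{1,2}$, or only locally in $H^{1,1}$ if $N<\infty$; see Definition \ref{def:lap}. Our main result is the following.

\begin{thm}[Sharp strong locality of the Laplacian]\label{thm:main}
Let $(X,\dist,\m)$ be an $\RCD(K,N)$ space with $K\in\R$ and $N\in(1,\infty]$. Let $U\subset X$ be open and $u\in D(\DD,U)$. Then
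\begin{equation}\label{eq:main}
\overline{D}\big(\{|\nabla u|>0\},x\big)\geqslant\frac12\qquad\text{for $|\DD u|$-a.e. }x\in U.
\end{equation}
\end{thm}

By linearity, if $u,v\in D(\DD,U)$ and $\nabla u=\nabla v$ a.e.\ on a Borel set $E\subset U$, then $\DD u$ and $\DD v$ coincide as measures on $\{x\in U:\liminf_{t\downarrow0}\h_t\chi_E(x)>1/2\}$.

\begin{cor}\label{cor:main}
Under the assumptions of Theorem \ref{thm:main}, the following holds.
\begin{enumerate}
\item[$(1)$] The absolutely continuous part of $\DD u$ vanishes $\m$-a.e.\ on $\{|\nabla u|=0\}$.
\item[$(2)$] If $N<\infty$, then $\overline{\Theta}(\{|\nabla u|>0\},x)\geqslant c(K,N)>0$ for $|\DD u|$-a.e.\ $x$. In particular, the set of density points of $\{|\nabla u|=0\}$ is $|\DD u|$-null.
\item[$(3)$] If $X$ is non-collapsed, then $\overline{\Theta}(\{|\nabla u|>0\},x)\geqslant 1/2$ for $|\DD u|$-a.e.\ $x$.
\end{enumerate}
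\end{cor}

Part (1) contains all three versions of \eqref{eq:SL} recalled above. To our knowledge, the information on the singular part is new even in $\R^n$.

\begin{remark}
The function $\max\{x_1,0\}$ on $\R^n$ shows that $1/2$ is optimal in \eqref{eq:main} and in part (3). Moreover, the upper limit cannot be replaced by a lower limit, and the curvature bound cannot be replaced by doubling and a Poincar\'e inequality. See Section \ref{sec:sharp}. We do not know whether the constant in part (2) can be taken to be $1/2$ on collapsed spaces.
\end{remark}

As a first application, we extend the results of \cite[Section 2.3]{Hu26} on the heat flow of $X$, which were proved there for non-collapsed spaces.

\begin{prop}[Non-degeneration of the heat flow]\label{prop:heat}
Let $(X,\dist,\m)$ be an $\RCD(K,N)$ space with $N\in(1,\infty]$, and let $f\in L^2$ and $t>0$. Let $\bar f$ be the mean of $f$ if $\m(X)<\infty$, and $\bar f=0$ otherwise. Then $|\nabla\h_tf|>0$ $\m$-a.e.\ on $\{f\neq\bar f\}$. If $N<\infty$, the heat kernel satisfies $|\nabla\mathsf{p}_t(\cdot,y)|>0$ $\m$-a.e., for every $y\in X$.
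\end{prop}

The second application concerns the integral type Gauss--Green formula. In \cite[Theorem 1.4]{Hu26} it is proved on non-collapsed spaces, for Lipschitz $f$ and for vector fields $h\nabla g$ with $g$ a compactly supported test function. The formula itself turns out to be elementary and to need no curvature bound. Strong locality adds regularity of the flux across all levels, including the critical ones.

\begin{thm}[Integral type Gauss--Green formula]\label{thm:GG}
Let $(X,\dist,\m)$ be infinitesimally Hilbertian. Let $V\in L^1(TX)$ have as divergence a finite signed measure $\nu$, in the sense that $\int\langle\nabla\phi,V\rangle\dm=-\int\phi\dd\nu$ for all bounded Lipschitz $\phi$. Let $f$ be Lipschitz; if $V\in L^2(TX)$ and $\nu\ll\m$, we also allow $f\in H^{1,2}$. Put $\Omega_t:=\{f\leqslant t\}$.
\begin{enumerate}
\item[$(1)$] For every bounded Borel function $\tau$ on $\R$,
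\begin{equation}\label{eq:GG}
\int_{\Omega_t}\tau\circ f\,\langle\nabla f,V\rangle\dm=\int_{-\infty}^t\tau(s)\,\nu(\Omega_s)\dd s,\qquad\forall t\in\R.
\end{equation}
If $\tau$ is continuous, the right and left derivatives of \eqref{eq:GG} at every $t$ are $\tau(t)\nu(\{f\leqslant t\})$ and $\tau(t)\nu(\{f<t\})$.
\item[$(2)$] Assume that $X$ is $\RCD(K,\infty)$ and $V=h\nabla g$, with $h$ Lipschitz and $g\in D(\DD,X)$. Assume also that $\nabla g=0$ a.e.\ on $\{|\nabla f|=0\}$, as is the case when $g=f$. Then $t\mapsto\nu^{\mathrm{ac}}(\Omega_t)$ is absolutely continuous, where $\nu^{\mathrm{ac}}$ is the absolutely continuous part of $\nu$. In particular, if $\DD g\ll\m$, then $t\mapsto\int_{\Omega_t}\langle\nabla f,V\rangle\dm$ is $C^1$ with absolutely continuous derivative.
\end{enumerate}
\end{thm}

\begin{remark}
The two one-sided derivatives may differ. Take $X=\R$, $f=\max\{x,0\}$, $\tau=1$ and $V=g'$, where $g\in C_c^\infty(\R)$ and $g'(0)\neq0$. At $t=0$ they equal $g'(0)$ and $0$. The differentiated formula in \cite[Theorem 1.4]{Hu26} should thus be read as a right derivative.
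\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:pre} fixes notation and proves a Faber--Krahn inequality for heat kernel measures. It is a version of Ehrhard's Gaussian inequality \cite{E84}, and we derive it from the local isoperimetric inequality of Bakry--Ledoux \cite{BL96}. The threshold $1/2$ comes from this step.

Section \ref{sec:hardy} is the core of the paper. We construct a regularized distance $\rho$ to the points where a given set $A$ has density uniformly below $1/2$. We then construct a barrier bounded by a multiple of $\rho$ and test the Bochner inequality against it. This yields an $L^1$ Hardy type inequality for $|\nabla u|/\rho$ with no dependence on the dimension. Three classical ideas enter here. Growth rates are obtained from Gaussian eigenvalue bounds, as in the parabolic monotonicity formula of Caffarelli (see \cite{CK98}). Barriers are used to prove Hardy inequalities, as in Ancona \cite{A86}. The estimates for measure data follow Brezis--Strauss \cite{BS73} and Boccardo--Gallou\"et \cite{BoG89}.

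In Section \ref{sec:loc} we deduce Theorem \ref{thm:main} by a logarithmic cut-off. That section also contains the proofs of Corollary \ref{cor:main} and Proposition \ref{prop:heat}, and the examples. Theorem \ref{thm:GG} is proved in Section \ref{sec:GG}.

\section{Preliminaries}\label{sec:pre}
The following conventions are used throughout.
\begin{itemize}
\item $(X,\dist)$ is complete, separable and not a point. The measure $\m$ has full support and is finite on bounded sets.
\item Except in Section \ref{sec:GG} and in the examples, $X$ is an $\RCD(K,N)$ space with $N\in(1,\infty]$, and $k:=\max\{-K,0\}$.
\item $\E(f,g):=\int\langle\nabla f,\nabla g\rangle\dm$ for $f,g\in H^{1,2}$. The generator of $\E$ in $L^2$ is $\Delta$, with domain $D(\Delta)$.
\item We use freely the locality, chain and Leibniz rules for gradients \cite{G18}, and the density in $H^{1,2}$ of Lipschitz functions with bounded support.
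\end{itemize}

\subsection{Measure-valued Laplacian}
If $N<\infty$, we let $H^{1,1}\subset L^1$ be the completion of the compactly supported Lipschitz functions in the norm $\|f\|_{L^1}+\|\nabla f\|_{L^1}$.

\begin{defn}\label{def:lap}
Let $U\subset X$ be open and let $\mu$ be a locally finite signed measure on $U$. We write $u\in D(\DD,U)$ and $\DD u=\mu$ if every point of $U$ is the center of a ball $B\subset U$ with the following properties. On $B$, the function $u$ agrees with an element of $H^{1,2}$, or with an element of $H^{1,1}$ if $N<\infty$. Moreover, $|\mu|(B)<\infty$ and
\[
\int\langle\nabla u,\nabla\phi\rangle\dm=-\int\phi\dd\mu\qquad\text{for all Lipschitz $\phi$ supported in $B$.}
\]
\end{defn}
In $\R^n$, this class consists of all $u\in L^1_{\mathrm{loc}}(U)$ whose distributional Laplacian is a measure, since such functions belong to $W^{1,1}_{\mathrm{loc}}$.

\subsection{Heat flow}
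The following facts hold on every $\RCD(K,\infty)$ space. See \cite[Section 6]{AGS14} and \cite[Section 7]{AGMR15} for (H1), \cite{Sa14} for (H2), and \cite[Corollary 2.3]{AGS15} for (H3).
\begin{enumerate}
\item[(H1)] There are probability measures $\gamma_{x,t}\ll\m$, converging weakly to $\delta_x$ as $t\downarrow0$, such that $\h_tf(x)=\int f\dd\gamma_{x,t}$. For $f\in L^\infty$ this function is continuous on $(0,\infty)\times X$, and $\mathrm{Lip}(\h_tf)\leqslant C(K)t^{-1/2}\|f\|_{L^\infty}$ for $t\leqslant1$.
\item[(H2)] $|\nabla\h_tf|\leqslant e^{kt}\h_t|\nabla f|$ a.e., for every $f\in H^{1,2}$.
\item[(H3)] $\h_t(f^2)-(\h_tf)^2\leqslant2te^{2kt}\h_t(|\nabla f|^2)$ a.e., for every $f\in H^{1,2}$. By cut-off and (H1), this holds at every point if $f$ is bounded and Lipschitz.
\end{enumerate}
We record two consequences. If $f\in D(\Delta)$ and $f,\Delta f\in L^\infty$, then by (H1) $f$ has a Lipschitz representative and
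\begin{equation}\label{eq:duhamel}
\h_tf(x)=f(x)+\int_0^t\h_s(\Delta f)(x)\dd s,\qquad\forall x\in X,\ t>0.
\end{equation}
If $f$ is bounded and Lipschitz, applying (H3) to $f-\h_tf(x)$ and to its square gives
\begin{equation}\label{eq:moment}
\int|f-\h_tf(x)|^4\dd\gamma_{x,t}\leqslant C(K)\,\mathrm{Lip}(f)^4\,t^2,\qquad\forall x\in X,\ t\in(0,1].
\end{equation}

When $N<\infty$, the density $\mathsf{p}_t(x,\cdot)$ of $\gamma_{x,t}$ is positive, and by \cite{JLZ16}
\begin{equation}\label{eq:gauss}
\mathsf{p}_t(x,y)\leqslant\frac{C(K,N)}{\m(B_{\sqrt t}(x))}\exp\Big(-\frac{\dist^2(x,y)}{5t}\Big),\qquad t\in(0,1].
\end{equation}

\subsection{A Faber--Krahn inequality for heat kernel measures}
Let $\varphi(\xi):=(2\pi)^{-1/2}e^{-\xi^2/2}$ and $\Phi(\xi):=\int_\xi^\infty\varphi$. Let $I:=\varphi\circ\Phi^{-1}$ on $(0,1)$, with $I(0)=I(1)=0$. Then $II''=-1$. The next lemma and its proof are due to Bakry--Ledoux \cite{BL96}; see \cite{AM16,DM21} for versions on RCD spaces. We include the argument because we need it pointwise and for infinite $\m$.

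\begin{lem}\label{lem:BL}
If $f\in H^{1,2}$ is Lipschitz and $0\leqslant f\leqslant1$, then at every point of $X$
\[
I(\h_tf)\leqslant\h_t(I(f))+e^{2kt}\sqrt{2t}\;\h_t|\nabla f|,\qquad\forall t>0.
\]
\end{lem}
\begin{proof}
For $c\in(0,1)$ let $J(\alpha):=I(c\alpha+\frac{1-c}{2})$. This function is smooth and positive on $[0,1]$, and $JJ''=-c^2$. Write $f_s:=\h_sf$ and $\Psi_s:=\h_s(J(f_{t-s}))$. Differentiating $\int\h_s\phi\,J(f_{t-s})\dm$ for $\phi\in L^1\cap L^\infty$ shows that $\Psi_s-\Psi_0$ is the integral over $(0,s)$ of
\[
\partial_s\Psi_s=-c^2\,\h_s\big(|\nabla f_{t-s}|^2/J(f_{t-s})\big).
\]
By the Cauchy--Schwarz inequality and (H2),
\[
-\partial_s\Psi_s^2\geqslant2c^2(\h_s|\nabla f_{t-s}|)^2\geqslant2c^2e^{-2kt}|\nabla f_t|^2.
\]
Integrating over $(0,t)$ gives $c|\nabla f_t|\leqslant e^{kt}(2t)^{-1/2}J(f_t)$ a.e., for every $t>0$. We insert this bound, at time $t-s$, into the formula for $\partial_s\Psi_s$ and use (H2) again:
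\[
\Psi_0-\Psi_t\leqslant\int_0^t\frac{e^{2kt}}{\sqrt{2(t-s)}}\,\h_t|\nabla f|\dd s=e^{2kt}\sqrt{2t}\;\h_t|\nabla f|\quad\text{a.e.}
\]
Now let $c\uparrow1$. All terms in the resulting inequality are continuous by (H1), so it holds everywhere.
\end{proof}

\begin{prop}\label{prop:FK}
For every $a\in(0,1/2)$ there are $\varepsilon,C_0>0$, depending only on $a$, with the following property. Let $x\in X$, $t>0$ and $\gamma:=\gamma_{x,t}$. Let $D$ be a Borel set with $\gamma(D)\geqslant1-a$. Then every bounded, non-negative, Lipschitz $f\in H^{1,2}$ satisfies
\[
(1+\varepsilon)\int f^2\dd\gamma\leqslant2te^{4kt}\int|\nabla f|^2\dd\gamma+C_0\int_Df^2\dd\gamma.
\]
\end{prop}
\begin{proof}
Put $\sigma:=e^{2kt}\sqrt{2t}$. Fix $a'\in(a,1/2)$ and define $c>0$ by $\Phi(3c)=a'$. We first show that
\begin{equation}\label{eq:FK}
\gamma(\{f>0\})\leqslant a'\quad\Longrightarrow\quad(1+2c^2)\int f^2\dd\gamma\leqslant\sigma^2\int|\nabla f|^2\dd\gamma.
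\end{equation}
Let $\lambda(s):=\gamma(\{f>s\})$. Apply Lemma \ref{lem:BL} to $\min\{(f-s)_+/\delta,1\}$ and let $\delta\downarrow0$. For a.e.\ $s>0$, this bounds $I(\lambda(s))$ by $\sigma$ times the Lebesgue density of $f_\sharp(|\nabla f|\gamma)$ at $s$. Hence
\begin{equation}\label{eq:coarea}
\int_0^\infty\omega(s)I(\lambda(s))\dd s\leqslant\sigma\int\omega(f)|\nabla f|\dd\gamma\qquad\text{for all Borel }\omega\geqslant0.
\end{equation}

Define $q$ on $[0,a']$ by $q(0):=c$ and $q(\Phi(\xi)):=c+(\xi-2c)^{-1}$ for $\xi\geqslant3c$. It is bounded and increasing. At $\alpha=\Phi(\xi)$ we have
\[
(qI)'-q^2=\xi q+(\xi-2c)^{-2}-q^2=1+c\xi-c^2\geqslant1+2c^2.
\]
Therefore $q(\alpha)I(\alpha)-\int_0^\alpha q^2\geqslant(1+2c^2)\alpha$ on $[0,a']$.

Let $f^*$ be the decreasing rearrangement of $f$ with respect to $\gamma$. It vanishes on $[a',1)$ and satisfies $\lambda(f^*(\alpha))\leqslant\alpha$. Thus
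\[
\int f^2q(\lambda(f))^2\dd\gamma\leqslant\int_0^{a'}(f^*)^2q^2\dd\alpha=\int_0^\infty2s\int_0^{\lambda(s)}q^2\dd\alpha\dd s.
\]
Take $\omega(s)=2s\,q(\lambda(s))$ in \eqref{eq:coarea}, and use $2\sigma fq|\nabla f|\leqslant\sigma^2|\nabla f|^2+f^2q^2$. We obtain
\[
\sigma^2\int|\nabla f|^2\dd\gamma\geqslant\int_0^\infty2s\Big((qI)(\lambda(s))-\int_0^{\lambda(s)}q^2\Big)\dd s\geqslant(1+2c^2)\int_0^\infty2s\lambda(s)\dd s,
\]
which is \eqref{eq:FK}.

For general $f$, define $\ell\geqslant0$ by $\ell^2=(a'-a)^{-1}\int_Df^2\dd\gamma$. Chebyshev's inequality gives $\gamma(\{f>\ell\})\leqslant a'$, so \eqref{eq:FK} applies to $(f-\ell)_+$. We also have $f^2\leqslant(1+\eta)(f-\ell)_+^2+(1+\eta^{-1})\ell^2$ for every $\eta>0$. Choosing $\eta$ with $(1+c^2)(1+\eta)=1+2c^2$ proves the claim with $\varepsilon=c^2$.
\end{proof}

\section{A Hardy type inequality}\label{sec:hardy}
In this section we fix a Borel set $A\subset X$, a bounded Borel set $B\subset X$, and numbers $a\in(0,1/2)$, $\Lambda\geqslant1$ and $p\in(1,2]$. For $s>0$ and $r\in(0,1/2)$ define
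\begin{equation}\label{eq:rho}
b_s:=(\h_s\chi_A-a-\Lambda s)_+,\qquad\rho=\rho_r:=\Big(r^2+\int_0^1b_s^4\dd s\Big)^{1/2}.
\end{equation}
Note that $0\leqslant b_s\leqslant1$, that $b_s=0$ for $s\geqslant1$, and that $r\leqslant\rho\leqslant2$. Constants $C$ may depend on $K$, $a$, $\Lambda$, $p$ and $\m(B)$, but \emph{never on $r$}.

\subsection{The regularized distance and a barrier}
Put $\delta:=(1/2-a)/4$.

\begin{lem}\label{lem:rho}
The function $\rho$ has the following properties.
\begin{enumerate}
\item[$(1)$] $\mathrm{Lip}(\rho)\leqslant C$.
\item[$(2)$] $\h_t(\rho^2)(x)\leqslant C(\rho(x)^2+t)$ for all $x\in X$ and $t\in(0,1]$.
\item[$(3)$] For all $x\in X$, the set $\{t\in(0,\delta/\Lambda):\h_t\chi_A(x)>a+2\delta\}$ has Lebesgue measure at most $\delta^{-4}\rho(x)^2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Assume $\ell:=\rho(x)\geqslant\rho(y)$. By the convexity of $z\mapsto z^4$ and (H1),
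\[
\ell\,(\rho(x)-\rho(y))\leqslant\rho(x)^2-\rho(y)^2\leqslant C\dist(x,y)\int_0^\infty b_s(x)^3s^{-1/2}\dd s.
\]
Split the integral at $s=\ell^2$ and apply H\"older's inequality to the second piece. The integral is at most $2\ell+(\ell^2)^{3/4}(\int_{\ell^2}^\infty s^{-2}\dd s)^{1/4}=3\ell$.

(2) For every $y\in X$ we have
\[
b_s(y)\leqslant b_{s+t}(x)+\Lambda t+|\h_s\chi_A(y)-\h_t(\h_s\chi_A)(x)|.
\]
If $t\leqslant s\leqslant1$, then \eqref{eq:moment} and (H1) give $\h_t(b_s^4)(x)\leqslant C(b_{s+t}(x)^4+t^2s^{-2})$. Integrate this over $s\in(t,1)$, and use $b_s\leqslant1$ for $s\in(0,t)$.

(3) On this set $b_t(x)>\delta$.
\end{proof}

\begin{lem}[Barrier]\label{lem:barrier}
There is $M>0$, independent of $r$, with the following property. Let $P:=M\rho^{-2}\chi_{X\setminus A}$, and let $\psi\in D(\Delta)$ solve
\begin{equation}\label{eq:psi}
-\Delta\psi+(1+P)\psi=\chi_B/\rho.
\end{equation}
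Then $0\leqslant\psi\leqslant C\rho$ and $\|\psi\|_{L^2}\leqslant C/r$.
\end{lem}
\begin{proof}
We first choose the constants. Let $\varepsilon$ and $C_0$ be given by Proposition \ref{prop:FK} for the number $a+3\delta<1/2$. By Lemma \ref{lem:rho}(2) and Chebyshev's inequality, there is $L>0$, independent of $r$, such that
\begin{equation}\label{eq:L}
\gamma_{x,t}(\{\rho^2>Lt\})\leqslant\delta\qquad\text{whenever }\rho(x)^2\leqslant t\leqslant1.
\end{equation}
Set $M:=C_0L/2$. Fix $0<t_0<\min\{1/4,\delta/\Lambda\}$ with $(1+\varepsilon)e^{-4kt_0}\geqslant1+\varepsilon/2$.

Since $P$ is bounded and non-negative, \eqref{eq:psi} has a unique solution, and $\|\psi\|_{L^2}\leqslant\m(B)^{1/2}/r$. The weak maximum principle gives $0\leqslant\psi\leqslant1/r$. Hence $\Delta\psi$ is bounded and $\psi$ is Lipschitz. It remains to bound the finite number $S:=\sup_X\psi/\rho$ independently of $r$. We may assume $S>0$.

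Choose $x$ with $\psi(x)\geqslant\frac34S\rho(x)$, and put
\[
R:=\rho(x),\qquad f:=(\psi-SR/4)_+.
\]
Then $f(x)\geqslant SR/2$ and $f\leqslant S\rho$. On $\{f>0\}$ we have $S\rho\geqslant\psi>SR/4$, so $\rho>R/4$ and
\begin{equation}\label{eq:sub}
\Delta\psi\geqslant(1+P)\psi-4/R\qquad\text{a.e. on }\{f>0\}.
\end{equation}
Testing \eqref{eq:sub} with $(\psi-\max\{SR/4,4/R\})_+$ shows that this function vanishes. Evaluating it at $x$ gives $\frac34SR\leqslant4/R$, so $SR^2<6$.

Let $T:=t_0S/6$. Then $TR^2<t_0$ and $T\leqslant S/16$. It suffices to bound $T$, so assume $T>1$.

Since $\nabla(f^2)=2f\nabla\psi$, we have $f^2\in D(\Delta)$ and $\Delta(f^2)=2|\nabla f|^2+2f\Delta\psi\in L^\infty$. Define
\[
H(t):=\h_t(f^2)(x),\qquad Q(t):=\h_t(|\nabla f|^2+Pf^2)(x).
\]
By \eqref{eq:duhamel} and \eqref{eq:sub}, $H$ is Lipschitz, $H(0)\geqslant S^2R^2/4$, and $H'\geqslant2Q-8\sqrt H/R$. In particular, $(\sqrt H)'\geqslant-4/R$ as long as $H>0$. Hence $\sqrt H\geqslant SR/4$ on $[0,TR^2]$, and therefore
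\begin{equation}\label{eq:ODE}
(\log H)'\geqslant\frac{2Q}{H}-\frac{32}{SR^2}\qquad\text{on }(0,TR^2).
\end{equation}

Call $t\in(R^2,TR^2)$ \emph{good} if $\h_t\chi_A(x)\leqslant a+2\delta$. For good $t$, \eqref{eq:L} shows that $D:=\{\rho^2\leqslant Lt\}\setminus A$ satisfies $\gamma_{x,t}(D)\geqslant1-a-3\delta$. On $D$ we have $2tP\geqslant C_0$. Proposition \ref{prop:FK} now gives $(1+\varepsilon)H(t)\leqslant2te^{4kt}Q(t)$, so
\[
\frac{2Q(t)}{H(t)}\geqslant\frac{1+\varepsilon/2}{t}\qquad\text{for good }t.
\]
By Lemma \ref{lem:rho}(3), the other times in $(R^2,TR^2)$ have measure at most $\delta^{-4}$ with respect to $\mathrm{d}t/t$. Integrating \eqref{eq:ODE}, we get
\[
\log\frac{H(TR^2)}{H(0)}\geqslant(1+\varepsilon/2)(\log T-\delta^{-4})-2.
\]
On the other hand, $f\leqslant S\rho$ and Lemma \ref{lem:rho}(2) give $H(TR^2)\leqslant CS^2TR^2\leqslant CTH(0)$. Hence $T^{\varepsilon/2}\leqslant C$.
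\end{proof}

\subsection{The inequality}
Besides the barrier, we need a standard form of the Bochner inequality.

\begin{lem}\label{lem:kato}
Let $v,\psi\in D(\Delta)$ with $\Delta v\in H^{1,2}$ and $\psi\geqslant0$. Then
\[
-\int|\nabla v|\,\Delta\psi\dm\leqslant\int\psi\,\big(k|\nabla v|+|\nabla\Delta v|\big)\dm.
\]
\end{lem}
\begin{proof}
By (H2), $|\nabla v|\leqslant e^{kt}\h_t|\nabla v|+|\nabla(\h_tv-v)|$. Hence
\[
\int|\nabla v|\,\frac{\psi-e^{kt}\h_t\psi}{t}\dm\leqslant\int\psi\,\Big|\nabla\frac{\h_tv-v}{t}\Big|\dm.
\]
Let $t\downarrow0$, and note that $(\h_tv-v)/t\to\Delta v$ in $H^{1,2}$.
\end{proof}

For $u\in H^{1,2}$ put
\[
\|u\|_*:=\|u\|_{L^p}+\|\nabla u\|_{L^1}+\sup\{\E(u,\phi):\phi\in H^{1,2},\ |\phi|\leqslant1\}.
\]
The last term plays the role of the total variation of the Laplacian of $u$.

\begin{prop}[Hardy type inequality]\label{prop:hardy}
For all $u\in H^{1,2}$ and $r\in(0,1/2)$,
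\[
\int_B\frac{|\nabla u|}{\rho_r}\dm\leqslant C\int_{X\setminus A}\frac{|\nabla u|}{\rho_r}\dm+C\sqrt{\log(1/r)}\;\|u\|_*.
\]
\end{prop}
\begin{proof}
We may assume $\|u\|_*=1$. We regularize $u$ at the variable scale $\rho$. Let $W:=\rho^{-2}$, so that $1/4\leqslant W\leqslant r^{-2}$ and $|\nabla W|\leqslant C\rho^{-3}$. Let $v\in D(\Delta)$ solve $-\Delta v+Wv=Wu$, and put $w:=v-u$. Then $\Delta v=Ww\in H^{1,2}$.

\emph{Step 1: estimates for $w$.} We have $\E(w,\phi)+\int Ww\phi\dm=-\E(u,\phi)$ for all $\phi\in H^{1,2}$. Take $\phi=\beta(w)$, where $\beta\in C^1(\R)$ is odd, bounded, non-decreasing and Lipschitz. Then
\[
\int\beta'(w)|\nabla w|^2\dm+\int Ww\beta(w)\dm\leqslant\sup|\beta|,
\]
and both terms on the left are non-negative. First let $\beta$ tend to the sign function. Next take $\beta'(s)=(r^6+|s|+r^6|s|^p)^{-1}$. Splitting its integral at $s=r^6$ and $s=r^{-6/(p-1)}$ shows that $\sup|\beta|\leqslant C\log(1/r)$. These two choices give
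\begin{equation}\label{eq:w1}
\int W|w|\dm\leqslant1,\qquad\int\frac{|\nabla w|^2}{r^6+|w|+r^6|w|^p}\dm\leqslant C\log(1/r).
\end{equation}

Now let $J$ be convex, with $J(0)=J'(0)=0$ and $J'$ Lipschitz. Then
\[
\int W(J(v)-J(u))\dm\leqslant\int W(v-u)J'(v)\dm=-\E(v,J'(v))\leqslant0.
\]
Letting $J(s)$ increase to $|s|^p$, we get $\int W|v|^p\dm\leqslant\int W|u|^p\dm$. Hence
\begin{equation}\label{eq:w2}
\int W|w|^p\dm\leqslant Cr^{-2}.
\end{equation}

\emph{Step 2: testing against the barrier.} Let $\psi$ and $P$ be as in Lemma \ref{lem:barrier}. By \eqref{eq:psi} and Lemma \ref{lem:kato},
\[
\int_B\frac{|\nabla v|}{\rho}\dm\leqslant\int\psi\Big((1+k+P)|\nabla v|+W|\nabla w|+|\nabla W||w|\Big)\dm.
\]
We now use $\big||\nabla v|-|\nabla u|\big|\leqslant|\nabla w|$, $\psi\leqslant C\rho$ and $1+k+P\leqslant CW$. With $\omega:=\chi_B/\rho+\psi W$, we obtain
\[
\int_B\frac{|\nabla u|}{\rho}\dm\leqslant C\int_{X\setminus A}\frac{|\nabla u|}{\rho}\dm+C\int\big(|\nabla u|+W|w|\big)\dm+C\int\omega|\nabla w|\dm.
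\]
The second integral on the right is at most $2$. By Lemma \ref{lem:barrier}, $\omega^2\leqslant CW$ and $\int\omega^2\dm\leqslant Cr^{-6}$. Together with \eqref{eq:w1} and \eqref{eq:w2}, this gives
\[
\int\omega^2\big(r^6+|w|+r^6|w|^p\big)\dm\leqslant C.
\]
The Cauchy--Schwarz inequality and \eqref{eq:w1} then yield $\int\omega|\nabla w|\dm\leqslant C\sqrt{\log(1/r)}$.
\end{proof}

\section{Strong locality of the Laplacian}\label{sec:loc}
\subsection{Localization and proof of the main theorem}
Proposition \ref{prop:hardy} concerns globally defined functions, so we have to localize. When $N=\infty$ we cannot rely on cut-off functions with bounded Laplacian, and we use an equilibrium potential instead.

\begin{lem}\label{lem:localize}
Let $u\in D(\DD,U)$ and $\mu=\DD u$. Assume that $B_{4R}(x_0)$ is a ball as in Definition \ref{def:lap}, and put $B:=B_R(x_0)$. Then there are $p\in(1,2]$, a Borel set $A$ with $A\cap B=\{|\nabla u|>0\}\cap B$, and functions $u_j\in H^{1,2}$ such that
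\[
\sup_j\|u_j\|_*<\infty,\qquad\int_{X\setminus A}|\nabla u_j|\dm\to0,\qquad\E(u_j,\phi)\to-\int\phi\dd\mu
\]
for every Lipschitz $\phi$ supported in $B$.
\end{lem}
\begin{proof}
All balls below are centered at $x_0$.

\emph{Case 1: $u\in H^{1,2}$.} Let $\phi\in H^{1,2}\cap L^\infty$ vanish outside $B_{2R}$. Then
\begin{equation}\label{eq:TV}
|\E(u,\phi)|\leqslant|\mu|(B_{4R})\,\|\phi\|_{L^\infty}.
\end{equation}
Indeed, by density, truncation and a Lipschitz cut-off, $\phi$ is a weak $H^{1,2}$-limit of Lipschitz functions supported in $B_{4R}$ and bounded by $\|\phi\|_{L^\infty}$.

Let $\eta_0:X\to[0,1]$ be Lipschitz, equal to $1$ on $B$ and to $0$ outside $B_{2R}$. Let $Y\subset H^{1,2}$ be the closed subspace of functions vanishing a.e.\ on $B\cup(X\setminus B_{2R})$. Let $z$ minimize the $H^{1,2}$-norm in $\eta_0+Y$. Then $0\leqslant z\leqslant1$ by truncation, and
\begin{equation}\label{eq:z}
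\E(z,\phi)+\int z\phi\dm=0,\qquad\forall\phi\in Y.
\end{equation}
Take $\phi=(z-\eta_0)\zeta^2$ with $\zeta\in H^{1,2}\cap L^\infty$. Young's inequality gives $\int\zeta^2|\nabla z|^2\dm\leqslant C\|\zeta\|_{H^{1,2}}^2$. Applying this to the truncations of $u$, we get $u|\nabla z|\in L^2$.

Let $\vartheta:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Put $\eta:=\vartheta(z)$ and $\bar u:=\eta u$. Then $\bar u\in H^{1,2}$, $\bar u=u$ on $B$, and $\bar u=0$ outside $B_{2R}$. For $\phi\in H^{1,2}\cap L^\infty$ we have $\vartheta'(z)\phi\in Y$, so \eqref{eq:z} gives
\[
\E(\eta,\phi)=-\int G\phi\dm,\qquad G:=z\vartheta'(z)+\vartheta''(z)|\nabla z|^2.
\]
Note that $Gu\in L^1$. Apply the last identity to the product of $\phi$ with truncations of $u$, and pass to the limit. This yields
\[
\E(\bar u,\phi)=\E(u,\eta\phi)-\int\phi\,\big(Gu+2\langle\nabla\eta,\nabla u\rangle\big)\dm.
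\]
By \eqref{eq:TV}, $\|\bar u\|_*<\infty$ with $p=2$. Take $A:=\{|\nabla\bar u|>0\}$ and $u_j:=\bar u$ for all $j$.

\emph{Case 2: $N<\infty$ and $u\in H^{1,1}$.} By \cite[Lemma 3.1]{MN19}, there is a Lipschitz function $\eta\in D(\Delta)$ with $\Delta\eta\in L^\infty$, equal to $1$ on $B$ and to $0$ outside $B_{2R}$. Put $\bar u:=\eta u$ and $A:=\{|\nabla\bar u|>0\}$. The function $\bar u$ is the $H^{1,1}$-limit of Lipschitz functions $f_i$ vanishing outside $B_{2R}$. It lies in $L^p$ for some $p\in(1,2]$, by the local Sobolev inequality that follows from doubling and the $(1,1)$-Poincar\'e inequality \cite{HK00}. By the Leibniz rule, $\int\langle\nabla\bar u,\nabla\phi\rangle\dm=-\int\phi\dd\bar\mu$ for all bounded Lipschitz $\phi$, where $\bar\mu$ is the finite measure
\[
\bar\mu:=\eta\mu+\big(2\langle\nabla\eta,\nabla u\rangle+u\Delta\eta\big)\m.
\]
For $s\in(0,1]$, \eqref{eq:gauss} shows that $\h_{s/2}$ is bounded from $L^1(B_{2R})$ to $L^2$. Hence $\h_sf_i\to\h_s\bar u$ in $H^{1,2}$. Passing to the limit in (H2) and in $\E(\h_sf_i,\phi)=\E(f_i,\h_s\phi)$, we find
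\[
|\nabla\h_s\bar u|\leqslant e^{ks}\h_s|\nabla\bar u|,\qquad\E(\h_s\bar u,\phi)=-\int\h_s\phi\dd\bar\mu,\quad\forall\phi\in H^{1,2}\cap L^\infty.
\]
The heat flow is a contraction on every $L^q$. As $s\downarrow0$, we have $\h_s|\nabla\bar u|\to|\nabla\bar u|$ in $L^1$, and $\h_s\phi\to\phi$ pointwise for bounded continuous $\phi$. Thus $u_j:=\h_{1/j}\bar u$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By separability, it suffices to prove \eqref{eq:main} in a ball $B$ as in Lemma \ref{lem:localize}. Let $\mu$, $p$, $A$ and $u_j$ be as in that lemma. Since $\gamma_{x,t}$ converges weakly to $\delta_x$, we have $\overline{D}(\{|\nabla u|>0\},x)=\overline{D}(A,x)$ for $x\in B$. The set $\{\overline{D}(A,\cdot)<1/2\}$ is the union of the closed sets
\[
F=F_{a,\Lambda}:=\{x\in X:\h_s\chi_A(x)\leqslant a+\Lambda s\ \text{ for all }s>0\}
\]
over rational $a\in(0,1/2)$ and integers $\Lambda\geqslant1$. We fix $a$ and $\Lambda$, and show that $|\mu|(F\cap B)=0$.

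With $\rho_r$ as in \eqref{eq:rho}, define the Lipschitz function
\[
\zeta_r:=\frac{\log(2/\rho_r)}{\log(2/r)}\in[0,1].
\]
On $F$ we have $\rho_r=r$, so $\zeta_r=1$. If $x\notin F$, then $\int_0^1b_s(x)^4\dd s>0$ by continuity in $s$, so $\zeta_r(x)\to0$ as $r\downarrow0$. Hence $\zeta_r\to\chi_F$ everywhere.

Let $\phi$ be Lipschitz and supported in $B$. By Lemma \ref{lem:rho}(1) and the inequality $\log(2/\rho_r)\leqslant2/\rho_r$,
\[
|\nabla(\phi\zeta_r)|\leqslant\frac{C_\phi\,\chi_B}{\rho_r\log(2/r)}\quad\text{a.e.},
\]
where $C_\phi$ does not depend on $r$. For fixed $r$ we have $\int_{X\setminus A}|\nabla u_j|/\rho_r\dm\to0$ as $j\to\infty$. Proposition \ref{prop:hardy} therefore gives
\[
\Big|\int\phi\zeta_r\dd\mu\Big|=\lim_{j\to\infty}|\E(u_j,\phi\zeta_r)|\leqslant C\,C_\phi\,\frac{\sqrt{\log(1/r)}}{\log(2/r)}\,\sup_j\|u_j\|_*.
\]
Letting $r\downarrow0$, we get $\int_F\phi\dd\mu=0$. As $\phi$ is arbitrary, $|\mu|(F\cap B)=0$.
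\end{proof}

\subsection{Heat density and density in balls}
\begin{lem}\label{lem:density}
Let $N<\infty$, let $E$ be a Borel set and let $x\in X$. Then $\overline{D}(E,x)\leqslant C(K,N)\,\overline{\Theta}(E,x)$. If $X$ is non-collapsed, then $\overline{D}(E,x)\leqslant\overline{\Theta}(E,x)$.
\end{lem}
\begin{proof}
By \eqref{eq:gauss} and the layer cake formula, for $t\leqslant1$,
\[
\h_t\chi_E(x)\leqslant C\int_0^\infty\frac{\m(E\cap B_{s\sqrt t}(x))}{\m(B_{\sqrt t}(x))}\,s\,e^{-s^2/5}\dd s.
\]
The Bishop--Gromov inequality gives $\m(B_{s\sqrt t}(x))\leqslant Ce^{Cs}\m(B_{\sqrt t}(x))$. The first claim follows from the reverse Fatou lemma.

Now let $X$ be non-collapsed of dimension $n$, and let $\omega_n$ be the volume of the Euclidean unit ball. By \cite{DG18}, the limit $\theta:=\lim_{r\downarrow0}\m(B_r(x))/(\omega_nr^n)$ exists and lies in $(0,1]$. Moreover, $\m(B_r(x))\leqslant Cr^ne^{Cr}$. Put $\dist_x:=\dist(x,\cdot)$ and $g_s:=(4\pi s)^{-n/2}e^{-\dist_x^2/4s}$. By the layer cake formula, $g_s\m\to\theta\delta_x$ weakly as $s\downarrow0$, and
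\begin{equation}\label{eq:radial}
\limsup_{s\downarrow0}\int_Eg_s\dm\leqslant\theta\,\overline{\Theta}(E,x),\qquad\int\dist_x^2\,g_s\dm\leqslant Cs\quad(s\leqslant1).
\end{equation}
The Laplacian comparison theorem \cite{G15} gives $\DD\dist_x^2\leqslant(2n+k\dist_x^2)\m$. Since $|\nabla\dist_x|=1$ a.e., it follows that $(\partial_s-\DD)g_s\leqslant k\dist_x^2g_s/(4s)$ in the weak sense. Hence, for $f:=\chi_{B_1(x)\setminus E}$ and $0<s<t\leqslant1$,
\[
\frac{\mathrm{d}}{\mathrm{d}s}\int g_s\,\h_{t-s}f\dm\leqslant\frac{k}{4s}\int\dist_x^2\,g_s\dm\leqslant C.
\]
Integrating over $(0,t)$ and using (H1), we get $\int g_tf\dm\leqslant\theta\,\h_tf(x)+Ct$. As $t\downarrow0$, this implies
\[
\theta\,\h_t\chi_E(x)\leqslant\theta-\theta\,\h_tf(x)\leqslant\theta-\int g_tf\dm+Ct=\int_Eg_t\dm+o(1).
\]
We conclude by \eqref{eq:radial}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Parts (2) and (3) follow from Theorem \ref{thm:main} and Lemma \ref{lem:density}. For (1), recall that by Stein's maximal theorem for symmetric Markov semigroups \cite[Chapter III]{Ste70}, $\h_tf\to f$ a.e.\ as $t\downarrow0$ for every $f\in L^2$. Apply this to the characteristic functions of the intersections of $\{|\nabla u|>0\}$ with balls. We find that $\overline{D}(\{|\nabla u|>0\},\cdot)=0$ $\m$-a.e.\ on $\{|\nabla u|=0\}$. By Theorem \ref{thm:main}, the critical set is therefore contained in a $|\DD u|$-null set, up to an $\m$-null set.
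\end{proof}

\subsection{Sharpness}\label{sec:sharp}
\emph{The constant.} For $u=\max\{x_1,0\}$ on $\R^n$, the measure $\DD u$ is $\mathscr{H}^{n-1}$ restricted to $\{x_1=0\}$. At every point of this hyperplane, both densities of $\{|\nabla u|>0\}$ equal $1/2$.

\emph{The curvature bound.} Glue $j\geqslant3$ half-lines at their origin $o$ and use the length measure. This space is doubling and infinitesimally Hilbertian, and it supports a $(1,1)$-Poincar\'e inequality. Let $u=\dist(o,\cdot)$ on one half-line and $u=0$ on the others. Then $\DD u=\delta_o$, while both densities of $\{|\nabla u|>0\}$ at $o$ equal $1/j$.

\emph{The upper limit.} Let $\Omega\subset\R^2$ be the von Koch snowflake domain. Let $u$ be its Green function with pole $o$, extended by zero. On $\R^2\setminus\{o\}$, $\DD u$ is the harmonic measure, which is doubling on $\partial\Omega$ by \cite{JK82}. For $x\in\partial\Omega$ and small $r$, the ball $B_{r/2}(x)$ contains a vertex $y$ such that $\Omega\cap B_{cr}(y)$ lies in a sector at $y$ of angle $2\pi/3$. Here $c>0$ is universal. Hence $\h_{(\delta r)^2}\chi_\Omega<2/5$ on $B_{\delta^2r}(y)$, for a small universal $\delta>0$. For each $t_0>0$, the set
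\[
\{x\in\partial\Omega:\h_t\chi_\Omega(x)\geqslant2/5\text{ for all }t<t_0\}
\]
is therefore porous in $\partial\Omega$. It has no density points for a doubling measure, so its harmonic measure is zero. Thus $\liminf_{t\downarrow0}\h_t\chi_{\{|\nabla u|>0\}}\leqslant2/5$ holds $|\DD u|$-a.e.\ in $\R^2\setminus\{o\}$.

\subsection{Non-degeneration of the heat flow}
With Corollary \ref{cor:main} available, we can follow the analyticity argument of \cite[Section 2.3]{Hu26}.

\begin{proof}[Proof of Proposition \ref{prop:heat}]
Let $Z:=\{|\nabla\h_tf|=0\}$. Every function $\Delta^j\h_tf$ belongs to $D(\Delta)$. Applying Corollary \ref{cor:main}(1) and the locality of the gradient in turn, we get $\Delta^j\h_tf=0$ a.e.\ on $Z$ for all $j\geqslant1$. The curve $s\mapsto\chi_Z\h_sf$ is real analytic in $L^2$ on $(0,\infty)$, and all its derivatives vanish at $s=t$. Hence it is constant. It tends to $\chi_Zf$ as $s\downarrow0$. Since $\ker\Delta$ consists of the constants in $L^2$, the spectral theorem shows that it tends to $\chi_Z\bar f$ as $s\to\infty$. Thus $f=\bar f$ a.e.\ on $Z$.

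Now let $N<\infty$ and $Z:=\{|\nabla\mathsf{p}_t(\cdot,y)|=0\}$. We have $\mathsf{p}_t(\cdot,y)=\h_{t-s}\mathsf{p}_s(\cdot,y)$. By the first part, a.e.\ $x\in Z$ satisfies $\mathsf{p}_s(x,y)=1/\m(X)$ for all rational $s\in(0,t)$, where $1/\infty=0$. But for $x\neq y$, $\mathsf{p}_s(x,y)$ is positive and tends to $0$ as $s\downarrow0$, by \eqref{eq:gauss} and the Bishop--Gromov inequality. Since $\m$ has no atoms, $\m(Z)=0$.
\end{proof}

\section{Integral type Gauss--Green formula}\label{sec:GG}
\begin{proof}[Proof of Theorem \ref{thm:GG}]
(1) Let $\tau\in C_c(\R)$ and $T(\sigma):=\int_\sigma^\infty\tau(s)\dd s$. If $f$ is Lipschitz, then $T\circ f$ is bounded and Lipschitz. The chain rule and Fubini's theorem give
\[
\int\tau\circ f\,\langle\nabla f,V\rangle\dm=\int T\circ f\dd\nu=\int_\R\tau(s)\,\nu(\Omega_s)\dd s.
\]
If $f\in H^{1,2}$, $V\in L^2(TX)$ and $\nu\ll\m$, the first equality follows by approximating $f$ with Lipschitz functions, in $H^{1,2}$ and a.e. Thus in both cases
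\[
f_\sharp\big(\langle\nabla f,V\rangle\,\m\big)=\nu(\Omega_s)\dd s
\]
as finite signed measures on $\R$. Integrating $\tau\chi_{(-\infty,t]}$ against them gives \eqref{eq:GG} for all bounded Borel $\tau$. The function $s\mapsto\nu(\Omega_s)$ is right continuous and has left limit $\nu(\{f<t\})$ at $t$. This gives the one-sided derivatives.

(2) Testing the equation for $g$ with $h\phi$ in small balls shows that $\nu=\langle\nabla h,\nabla g\rangle\m+h\DD g$. By Corollary \ref{cor:main}(1), the density of $\nu^{\mathrm{ac}}$ vanishes a.e.\ on $\{|\nabla g|=0\}$, and hence a.e.\ on $\{|\nabla f|=0\}$. If $S\subset\R$ is a Lebesgue-null Borel set, then $|\nabla f|=0$ a.e.\ on $f^{-1}(S)$. Therefore $|\nu^{\mathrm{ac}}|(f^{-1}(S))=0$. So the finite measure $f_\sharp\nu^{\mathrm{ac}}$ is absolutely continuous, and so is its distribution function $t\mapsto\nu^{\mathrm{ac}}(\Omega_t)$. If $\DD g\ll\m$, then $\nu=\nu^{\mathrm{ac}}$, and the last assertion follows from \eqref{eq:GG} with $\tau=1$.
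\end{proof}

\end{document}
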